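# A Truncation-Free Strategy for Arbitrarily Fast Control of Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reshaping a Bose-Einstein condensate (BEC) in a fixed time usually leaves it excited. Adriazola and Goodman lowered the resulting infidelity by about a factor of ten by optimizing a two-mode truncation of the one-dimensional Gross-Pitaevskii equation (GPE). We prove that the infidelity of the full GPE can be made arbitrarily small in any prescribed time, for any repulsive interaction strength, in one, two and three dimensions. Between ground states of harmonic traps, the trap frequencies are the only controls needed, and the trap remains confining throughout. With one additional barrier of fixed shape, every state allowed by symmetry can be approximately reached from every other. This covers splitting by a delta barrier, and it gives small-time global approximate controllability of the cubic GPE on $\mathbb R^d$. These controls may be large. For one-dimensional squeezing we also give a closed-form control of moderate size whose infidelity is of fourth order in the interaction strength.

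## I. Introduction and Physical Context

Many uses of a BEC begin by compressing, reorienting or splitting it, and the time available for doing so is limited. We model these operations by

$$
i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac12\sum_{j=1}^d u_j(t)x_j^2\,\psi+v(t)W(x)\psi+g|\psi|^2\psi,\qquad \|\psi\|_{L^2}=1, \tag{1}
$$

on $\mathbb R^d$ with $d\le3$. The controls are the squared trap frequencies $u_j$ and the height $v$ of a barrier $W$. The interaction strength $g\ge0$ is fixed. Following Hohenester, et al. [1], and Mennemann, et al. [2], one seeks controls with given end values that minimize

$$
J_\gamma=\frac12\Big(J^{\rm infidelity}+\gamma\int_0^T\big(|\dot u|^2+\dot v^2\big)dt\Big),\qquad
J^{\rm infidelity}=1-|\langle\psi_{\rm target},\psi(T)\rangle|^2 . \tag{2}
$$

Adriazola and Goodman [3] treat a squeezing and a splitting problem with $d=g=1$. They project (1) onto two instantaneous eigenfunctions and minimize the terminal energy of the reduced system numerically. For squeezing they report an infidelity an order of magnitude below that of a linear ramp. They leave higher modes and higher dimensions for future work.

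Shortcuts to adiabaticity offer an analytical alternative, based on the scaling solutions of Castin and Dum and of Kagan, et al. [4]. Muga, et al. [5], show that these give exact transfer in two dimensions. In one and three dimensions they require a time-dependent $g$ or the Thomas-Fermi approximation. Huang, et al. [6], treat fixed $g$ by variational and effective-scaling approximations. The underlying difficulty is that the ground states of two traps are generally not dilates of one another.

Rigorous small-time results are recent. Beauchard and Pozzoli [7] prove small-time approximate controllability of the *linear* equation with a frequency control and a generic second potential. Their idea of contracting time by dilating space is our starting point. Beauchard, et al. [8], treat the logarithmic nonlinearity. For polynomial nonlinearities on $\mathbb R^d$, Duca and Pozzoli [9] control the phase of the state. On the torus, Nersesyan [10] proves approximate controllability between nowhere vanishing states, and global exact controllability on the circle. Buffe, et al. [11], obtain related results with singular potentials. We know of no corresponding global result for the cubic equation on $\mathbb R^d$.

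Two questions therefore remain. Does the interaction set a floor on the infidelity when only the trap is varied and the time is fixed? Which states become reachable when a barrier is added? We prove the following.

1. There is no floor. For all $T>0$ and $g\ge0$, smooth confining trap controls transfer any harmonic ground state to any other with arbitrarily small error (Theorem 1).
2. For the squeezing parameters of [3], an explicit control with $0<u<3u(T)$ cancels the excitation of every mode to first order in $g$ (Theorem 2).
3. With the trap and one barrier, (1) is approximately controllable in any time, subject only to parity. The states may vanish anywhere (Theorem 3).

Dilation alone does not give these results, because an isotropic compression by a factor $b$ multiplies the effective interaction by $b^{2-d}$. We instead separate the linear and nonlinear parts of the dynamics, accelerate each, and then recombine them.

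### A. Structure of the Paper

Section II sets up the two model problems and the lens transformation. Section III defines small-time reachability and shows how to obtain smooth controls of prescribed duration. Section IV contains the four constructions on which the results rest. Section V states the theorems and completes their proofs.

## II. Model Problems without Truncation

Write $H_u=-\frac12\Delta+\frac12\sum u_jx_j^2$, $H_j=\frac12(-\partial_j^2+x_j^2)$ and $H=\sum H_j$. Let $h_n$, $n\in\mathbb N_0^d$, be the normalized Hermite functions. Let $\Sigma^k$ be the domain of $H^{k/2}$, on which the norms $\|H_u^{k/2}f\|_{L^2}$ are equivalent for all $u\in(0,\infty)^d$. Our state space is

$$
X=\Sigma^1\quad(d=1),\qquad X=\Sigma^2\quad(d=2,3).
$$

The barrier $W$ is either a real Schwartz function with $\int W\ne0$ or, when $d=1$, the delta function. We fix any $u_*>0$ and call control values *admissible* if $u_j\ge u_*$ for all $j$ and $v\ge0$.

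We use three standard facts.

* The space $X$ is an algebra, so $N(f)=|f|^2f$ is Lipschitz on its bounded sets. Hence (1) is locally well posed in $X$, with continuous dependence on the data, for piecewise continuous $u$ and piecewise smooth $v$. For $W=\delta$ the linear propagator exists on $X$ because $X$ is the common form domain [12].
* For constant admissible controls, solutions in $X$ are global and conserve the energy $E(\psi)=\langle\psi,(H_u+vW)\psi\rangle+\frac g2\int|\psi|^4$. For $d=1$ global existence follows from this conservation law. For $d=2,3$ see [13].
* On the unit sphere of $L^2$, $E$ has a positive minimizer, the ground state, which is unique up to phase [14]. By its Euler-Lagrange equation it belongs to $X$.

### A. The Squeezing Problem

Here $v\equiv0$. The task is to carry the ground state of a trap $u^0$ to that of a trap $u^T$. The parameters in [3] are $d=g=1$, $u^0=1$, $u^T=100$ and $T=2.5$. For $d\ge2$ the problem includes the reorientation of an elongated condensate.

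### B. The Splitting Problem

Here the barrier is raised. The parameters in [3] are $d=g=1$, $W=\delta$, $u=1$, $v(0)=0$, $v(T)=30$ and $T=10$. Unlike [3], we also allow $u$ to vary at intermediate times, and we allow general initial and target states.

### C. The Lens Transformation

Consider one coordinate, with $g=v=0$. The propagator is the metaplectic operator of the matrix $S(t)\in SL_2(\mathbb R)$ determined by

$$
\dot S=\begin{pmatrix}0&1\\-u(t)&0\end{pmatrix}S,\qquad S(0)=I.
$$

Metaplectic operators are bounded on $X$. Up to a phase, they are determined by their matrices and compose as the matrices do [15].

Write the first row of $S$ as $b(\cos\theta,\sin\theta)$ with $b>0$ and $\theta(0)=0$. The identity $\det S=1$ gives $\dot\theta=b^{-2}$. By the Iwasawa decomposition, the propagator equals, up to a phase,

$$
e^{icx^2/2}\,\mathcal D_b\,e^{-i\theta H},\qquad \mathcal D_bf(x)=b^{-1/2}f(x/b), \tag{3}
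$$

where the real number $c$ depends continuously on $S$.

In $d$ dimensions the propagator $M(t)$ of $H_{u(t)}$ is a product of $d$ such factors. For $v=0$, the substitution $\psi=M(t)w$ therefore turns (1) into

$$
i\dot w=\frac{g}{b_1\cdots b_d}\,e^{i\theta\cdot H}N\big(e^{-i\theta\cdot H}w\big),\qquad \theta\cdot H=\sum_j\theta_jH_j. \tag{4}
$$

The operators $e^{i\theta\cdot H}$ are isometries of $X$. Thus the effect of the nonlinearity is governed by the single number $\int dt/(b_1\cdots b_d)$, however large the controls are.

## III. Small-Time Control Framework

Set $\operatorname{dist}(f,\tilde f)=\min_{\alpha\in\mathbb R}\|f-e^{i\alpha}\tilde f\|_X$. We write $f\to_t\tilde f$ if, for every $\varepsilon>0$, some piecewise constant admissible control of duration less than $t+\varepsilon$ steers $f$ to within distance $\varepsilon$ of $\tilde f$.

This relation is closed in $\tilde f$. It is also transitive, with the times adding. To see this, choose the second control first, and use continuous dependence to fix the accuracy required of the first.

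A map $A:X\to X$ is *fast* if $f\to_0Af$ for every $f\in X$. It is *trap-fast* if controls with $v\equiv0$ suffice. As in [7, 8], both classes are closed under composition and pointwise limits.

**Lemma 1.** *Let $A_t$ be a continuous flow on $X$. Suppose that on each ball the maps $B_\eta$ are defined for small $\eta>0$ and have Lipschitz constant at most $1+C\eta$. Suppose also that $B_\eta f-A_\eta f=o(\eta)$ uniformly on compact sets. Then $(B_{t/n})^nf\to A_tf$ for all $f\in X$ and $t>0$.*

*Proof.* Let $\eta=t/n$ and $\epsilon_l=\|B_\eta^lf-A_{l\eta}f\|_X$. The orbit $\{A_sf:0\le s\le t\}$ is compact. While $\epsilon_l\le1$ we therefore have $\epsilon_{l+1}\le(1+C\eta)\epsilon_l+o(\eta)$, uniformly in $l$. By induction, $\epsilon_l\le e^{Ct}n\,o(\eta)\to0$ for all $l\le n$. ∎

The next lemma converts fast transfers into controls of the kind required in (2).

**Lemma 2.** *Fix $T>0$ and admissible initial and terminal control values, with flows $\Phi^{\rm in}_t$ and $\Phi^{\rm out}_t$. Suppose that $\Phi^{\rm in}_tf\to_0\tilde f$ for every $t\in[0,T]$. Then, for every $\varepsilon>0$, a $C^\infty$ admissible control on $[0,T]$, equal to the given values near the two ends, steers $f$ to within distance $\varepsilon$ of $\tilde f$. If $v\equiv0$ in the hypotheses, then $v\equiv0$ in the conclusion.*

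*Proof.* Join two admissible values along the segment between them, using a fixed smooth monotone profile that is constant near its ends and is rescaled to duration $\eta$. We claim that the solution map of this ramp tends pointwise to the identity as $\eta\to0$, up to a phase.

For Schwartz $W$ we have $S(t)\to I$ uniformly. By (3), $M(t)$ is uniformly bounded and tends strongly to the identity. The Duhamel terms from $W$ and $N$ are $O(\eta)$, which proves the claim.

For $W=\delta$, first let $\psi$ solve the linear equation with datum $f_0\in X$. Let $q_t$ be the quadratic form of $H_{u(t)}+v(t)\delta$. Then

$$
\frac{d}{dt}q_t(\psi)=\tfrac12\dot u\,\|x\psi\|_{L^2}^2+\dot v\,|\psi(t,0)|^2. \tag{5}
$$

The total variation of the ramp does not depend on $\eta$, so Gronwall's inequality bounds the propagator on $X$ uniformly. Hence $\partial_t\psi$ is bounded in $X^*$. By interpolation, $\psi(t)\to f_0$ in $L^2$ and in $L^\infty$, uniformly on $[0,\eta]$. Moreover, $\frac d{dt}\|x\psi\|_{L^2}^2=2\operatorname{Im}\langle x\psi,\partial_x\psi\rangle$ is bounded.

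Integrating (5) now shows that the final form evaluated at $\psi(\eta)$ converges to its value at $f_0$. Together with weak convergence, this gives $\psi(\eta)\to f_0$ in $X$. The nonlinear Duhamel term is again $O(\eta)$, and the claim follows.

Choose $\eta_0<T$ and $\varepsilon'>0$ so that $\Phi^{\rm out}_s$ maps the $\varepsilon'$-neighborhood of $\tilde f$ into its $\varepsilon$-neighborhood for all $s\le\eta_0$. Hold the initial value until time $T-\eta_0$. Then apply a piecewise constant control of duration less than $\eta_0/2$ that ends in the $\varepsilon'$-neighborhood.

Insert a ramp at each jump, including the two ends, working from last to first. At each stage, the states that the remaining control sends into the $\varepsilon'$-neighborhood form an open set. By the claim, the ramps can be chosen with total duration less than $\eta_0/2$ so that the solution still ends in that neighborhood. Finally, hold the terminal value until time $T$. ∎

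## IV. Construction of the Controls

### A. The Pulse Method

Sudden frequency jumps are a known way to squeeze a linear oscillator [16]. We show that a bounded number of them produces any metaplectic operator before the nonlinearity has time to act.

**Proposition 1.** *Every metaplectic operator acting on a single coordinate is trap-fast. Hence so are products of such operators, including dilations and $e^{-itH_u}$ for either sign of $t$.*

*Proof.* A pulse of frequency $\omega$ and duration $\vartheta/\omega$, with $0\le\vartheta\le2\pi$, has the matrix

$$
R_\omega(\vartheta)=\begin{pmatrix}\cos\vartheta&\omega^{-1}\sin\vartheta\\-\omega\sin\vartheta&\cos\vartheta\end{pmatrix}.
$$

Put $Q(r)=-\operatorname{diag}(r,1/r)$ for $r>0$. For every $\omega>0$,

$$
Q(r)=R_\omega(\pi/2)\,R_{r\omega}(\pi/2),\qquad R_1(\vartheta)=Q(\omega^{1/2})\,R_\omega(\vartheta)\,Q(\omega^{-1/2}).
$$

By the singular value decomposition, every element of $SL_2(\mathbb R)$ has the form $R_1(\vartheta_1)Q(r)R_1(\vartheta_2)$. For any $\Omega$, it is therefore exactly a product of twelve pulses whose frequencies all exceed $\Omega$. Their total duration $t_*$ is at most $24\pi/\Omega$.

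Apply these pulses to coordinate $j$, and keep $u_l=u_*$ for $l\neq j$. The entry $b_j\sin\theta_j$ of $S$ is a nontrivial solution of $\ddot y+u_jy=0$, so it has at most three zeros during each pulse. Since $\theta_j$ is increasing, $\theta_j(t_*)\le36\pi$. The Cauchy-Schwarz inequality gives

$$
\int_0^{t_*}\frac{dt}{b_j}\le\Big(t_*\int_0^{t_*}\frac{dt}{b_j^2}\Big)^{1/2}=\big(t_*\theta_j(t_*)\big)^{1/2}\le\frac{30\pi}{\sqrt\Omega}.
$$

For $l\ne j$, $b_l\to1$ uniformly as $\Omega\to\infty$. So for large $\Omega$ the solution of (4) exists on $[0,t_*]$, and $w(t_*)-w(0)=O(\Omega^{-1/2})$ in $X$. The $j$th factor of $M(t_*)$ is the desired operator, and the other factors tend strongly to the identity. ∎

### B. The Echo Method

Because the linear flow can be reversed, it can be refocused as in a spin echo, leaving only the nonlinearity. Compression then amplifies the nonlinearity. The use of squeezing to amplify a Hamiltonian is known for quantum oscillators [17].

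**Proposition 2.** *Let $\Phi_t$ be the flow of (1) with constant admissible $u$ and $v=0$. Then $\Phi_t$ is trap-fast for every $t\ge0$.*

*Proof.* Let $U_t=e^{-itH_u}$, and give $X$ the equivalent norm for which $U_t$ is an isometry. Let

$$
K_tf=e^{-igt|f|^2}f
$$

be the flow of $i\dot f=gN(f)$ on $X$.

The map $B_\eta=U_{-\eta}\Phi_\eta$ is the solution map at time $\eta$ of $i\dot w=gU_{-t}N(U_tw)$. On balls, both $B_\eta$ and $K_\eta$ have Lipschitz constant at most $1+C\eta$. By strong continuity of $U_t$, both send $f$ to $f-ig\eta N(f)+o(\eta)$. Hence

$$
B_\eta f-K_\eta f=o(\eta)\quad\text{uniformly on compact sets.} \tag{6}
$$

By Proposition 1, $f\to_\eta B_\eta f$. Lemma 1 gives $(B_{t/n})^nf\to K_tf$, so $f\to_tK_tf$.

Let $\mathcal D_r$ now denote the dilation by $r$ in all coordinates. Then

$$
K_s=\mathcal D_r^{-1}K_{r^ds}\,\mathcal D_r .
$$

Since dilations are trap-fast, $f\to_{r^ds}K_sf$ for every $r>0$. Letting $r\to0$ shows that $K_s$ is trap-fast for every $s\ge0$.

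Finally, (6) gives $\Phi_\eta f-U_\eta K_\eta f=o(\eta)$ uniformly on compact sets. By Lemma 1, $\Phi_t$ is the pointwise limit of the trap-fast maps $(U_{t/n}K_{t/n})^n$. ∎

Thus anything that piecewise constant trap controls achieve in a long time, they also achieve approximately in an arbitrarily short time.

### C. The Staircase Method

It remains to connect two ground states slowly. Bachmann and Schraven [18] have proved an adiabatic theorem for the repulsive GPE. We need a version for piecewise constant controls, which has a short direct proof.

**Proposition 3.** *Let $u^0$ and $u^T$ be admissible, and let $v=0$. Piecewise constant admissible controls, of unrestricted duration, steer the ground state of $u^0$ arbitrarily close in $\Sigma^1$ to the ground state of $u^T$, up to a phase.*

*Proof.* For $s\in[0,1]$ let $u(s)=(1-s)u^0+su^T$. Denote its energy by $E_s$, its ground state by $\phi_s$ and its chemical potential by $\mu_s$. Put

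$$
P=\tfrac12\sum_j(u_j^T-u_j^0)x_j^2,\qquad p(s)=\langle\phi_s,P\phi_s\rangle,\qquad e_s(\psi)=E_s(\psi)-E_s(\phi_s).
$$

All constants below are uniform in $s$, and we often drop this index.

*Step 1: the excess energy controls the distance.* Let $L_-=H_{u(s)}+g\phi^2-\mu$ and $L_+=L_-+2g\phi^2$. The operator $L_-$ has compact resolvent and annihilates the positive function $\phi$. So zero is its lowest eigenvalue and is simple, and the form $L_-+|\phi\rangle\langle\phi|$ is coercive on $\Sigma^1$. By compactness and uniqueness of minimizers, $s\mapsto\phi_s$ is continuous in $\Sigma^1$. The coercivity is therefore uniform in $s$.

For normalized $\psi$, direct expansion gives

$$
e_s(\psi)=\langle\psi,L_-\psi\rangle+\frac g2\int\big(|\psi|^2-\phi^2\big)^2 .
$$

Choose the phase of $\psi$ so that $\langle\phi,\psi\rangle\ge0$, and write $\psi=\phi+z$. Let $z_\perp$ be the part of $z$ orthogonal to $\phi$. Then $\langle\phi,z\rangle=-\frac12\|z\|_{L^2}^2$ and $|\langle\phi,z\rangle|\le\|z_\perp\|_{L^2}^2\le 1$. Consequently

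$$
\|z\|_{\Sigma^1}^2\le Ce_s(\psi). \tag{7}
$$

*Step 2: a good time to move the trap.* By the Lax-Milgram lemma there is a real $\chi\perp\phi$, bounded in $\Sigma^1$, such that $\langle L_+\chi,\xi\rangle=\langle P\phi,\xi\rangle$ for all real $\xi\in\Sigma^1$ orthogonal to $\phi$. Define the bounded, phase-invariant quantity

$$
F(\psi)=\operatorname{Im}\big(\langle\chi,\psi\rangle\overline{\langle\phi,\psi\rangle}\big).
$$

Let $\psi$ evolve in the fixed trap $u(s)$, with conserved excess energy $e\le1$. Put $G=(H_{u(s)}-\mu)\psi+gN(\psi)$. Then

$$
\dot F=-\operatorname{Re}\big(\langle\chi,G\rangle\overline{\langle\phi,\psi\rangle}\big)+\operatorname{Re}\big(\langle\chi,\psi\rangle\overline{\langle\phi,G\rangle}\big).
$$

At each time, evaluate this expression with the phase chosen as in Step 1. Since $\Sigma^1\subset L^4$, (7) gives

$$
G=L_+\operatorname{Re}z+iL_-\operatorname{Im}z+O(e)\quad\text{in }(\Sigma^1)^*.
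$$

Also $\langle\chi,\psi\rangle=O(\sqrt e)$ and $\langle\phi,z\rangle=O(e)$. Hence $\dot F=-\langle P\phi,\operatorname{Re}z\rangle+O(e)$, which means that

$$
\langle\psi,P\psi\rangle-p(s)=-2\dot F+O(e).
$$

Average this identity over a long time interval. Since $F$ is bounded, for each $\kappa>0$ there is a time at which

$$
\langle\psi,P\psi\rangle\le p(s)+Ce+\kappa. \tag{8}
$$

*Step 3: the staircase.* Let $\kappa=1/n$ and $p_l=p(l\kappa)$. Hold the trap at $s=l\kappa$ until (8) holds, and then jump to $s=(l+1)\kappa$. Let $e_l$ be the excess energy on step $l$, so that $e_0=0$.

Using each ground state as a trial function for the other energy gives

$$
\kappa p_{l+1}\le\min E_{(l+1)\kappa}-\min E_{l\kappa}\le\kappa p_l .
$$

In particular, $p_l$ is nonincreasing. The jump changes the energy of $\psi$ by $\kappa\langle\psi,P\psi\rangle$. So, as long as $e_l\le1$,

$$
e_{l+1}\le(1+C\kappa)e_l+\kappa^2+\kappa(p_l-p_{l+1}).
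$$

For large $n$, induction yields $e_l\le \exp(C)\big(1+p(0)-p(1)\big)/n$ for all $l\le n$. The conclusion follows from (7). ∎

### D. The Averaging Method

We now use the barrier. Isolating single transitions by averaging is familiar from the control of linear systems with discrete spectrum [19]. Proposition 1 makes it available for the nonlinear equation.

A *parity component* of $W$ is one of its $2^d$ parts that are even or odd in each coordinate.

**Proposition 4.** *Let $f,\tilde f\in X$ be normalized in $L^2$. Then $f\to_0\tilde f$ in each of the following cases.*

*(a) Both states are even in each coordinate.*

*(b) $W$ is a Schwartz function and none of its parity components vanishes identically.*

*Proof.* Let $\mathfrak c$ be the set of bounded operators $A$ on $X$ that are symmetric in $L^2$ and for which $e^{-itA}$ is fast for all $t\ge0$. Let $\mathfrak g=\mathfrak c\cap(-\mathfrak c)$. These sets have the following properties.

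* By the Lie product formula, $\mathfrak c$ is a convex cone. By the exponential series, it is closed under strong limits of sequences on $X$.
* The cone is invariant under conjugation by metaplectic operators in each coordinate, and by $e^{-itA}$ with $A\in\mathfrak g$. It therefore contains averages of such conjugates with nonnegative continuous weights.
* By the commutator product formula, the real vector space $\mathfrak g$ is closed under $(A,B)\mapsto i[A,B]$. So $\mathfrak g_{\mathbb C}=\mathfrak g+i\mathfrak g$ is a Lie algebra whose symmetric elements form $\mathfrak g$.
* If $A\in\mathfrak c$ is diagonal in the Hermite basis, then $A\in\mathfrak g$. Indeed, Dirichlet's approximation theorem gives times $t_l\to\infty$ with $e^{-it_lA}\to I$ strongly on $X$. Then $e^{-i(t_l-t)A}\to e^{itA}$.

*Step 1: a diagonal element.* Define $Zh_n=\beta_nh_n$, where $\beta_n=h_n(0)^2$. Let $\mathbf e_j$ be the $j$th unit multi-index. The Hermite recurrence shows that $\beta_n=0$ when $n$ has an odd entry, and that

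$$
\beta_n-\beta_{n+2\mathbf e_j}=\frac{\beta_n}{n_j+2},\qquad 0\le\beta_n<\beta_0\quad(n\ne0). \tag{9}
$$

The identity in (9) also holds at $n=0$. We claim that $Z\in\mathfrak g$.

Suppose first that $W$ is Schwartz. Apply $v=s/\eta$ for a time $\eta$, with $u$ constant. Writing $\psi(\eta\sigma)=U_{\eta\sigma}w(\sigma)$ gives

$$
i\partial_\sigma w=sU_{-\eta\sigma}WU_{\eta\sigma}w+\eta gU_{-\eta\sigma}N(U_{\eta\sigma}w),\qquad 0\le\sigma\le1.
$$

By Gronwall's inequality, the solution map tends pointwise to $e^{-isW}$ as $\eta\to0$. So $W\in\mathfrak c$, and by dilation $r^{-d}W(\cdot/r)\in\mathfrak c$.

Average this operator over conjugation by $e^{-i\theta\cdot H}$, $\theta\in[0,2\pi]^d$. The result is diagonal, so it lies in $\mathfrak g$. Its entries are $\int W(y)h_n(ry)^2dy$. They are bounded uniformly in $n$ and $r$, because the Hermite functions are uniformly bounded. As $r\to0$ they tend to $\beta_n\int W$. Hence $Z\in\mathfrak g$.

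Suppose next that $W=\delta$. Apply $u=\omega^2$ and $v=\nu\sqrt\omega$ for a time $\tau/\omega$. With $\psi(t)=\mathcal D_{\omega^{-1/2}}w(\omega t)$, equation (1) becomes

$$
i\dot w=(H+\nu\delta)w+g\omega^{-1/2}N(w).
$$

Letting $\omega\to\infty$ and using Proposition 1, we see that $e^{-i\tau(H+\nu\delta)}$ is fast for all $\tau,\nu\ge0$. For $\nu\le1$ these groups are uniformly bounded on $X$.

By analytic perturbation theory for forms [20], the eigenvalues of $H+\nu\delta$ are $n+\frac12+\nu\beta_n+O_n(\nu^2)$, and its eigenfunctions tend to $h_n$ in $X$ as $\nu\to0$. Therefore, as the integer $l$ tends to infinity,

$$
(-1)^l e^{-2\pi il(H+(s/l)\delta)}\longrightarrow e^{-2\pi isZ}\quad\text{strongly on }X .
$$

Thus $Z\in\mathfrak c$, and $Z\in\mathfrak g$ because it is diagonal.

*Step 2: selecting one transition.* Write $E_{nm}=|h_n\rangle\langle h_m|$. Let $\mathcal I$ be the set of $m\ne0$ for which $E_{m0}$ and $E_{0m}$ lie in $\mathfrak g_{\mathbb C}$. Either inclusion implies the other, by taking adjoints.

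Suppose that $m=2\mathbf e_j$ or that $m$ has an odd entry. Suppose also that some $B\in\mathfrak c$ has a real Hermite matrix with $B_{m0}\neq0$. We show that $m\in\mathcal I$.

Average $e^{-i\theta\cdot H}Be^{i\theta\cdot H}$ with the weights $2\pm2\cos(m\cdot\theta)$. The unweighted average is diagonal, so it lies in $\mathfrak g$ and twice this average may be subtracted. It follows that $\mathfrak g$ contains the operator $B^{(m)}$ that retains only the entries $B_{nn'}$ with $n-n'=\pm m$.

Next take the strong limit, as $L\to\infty$, of

$$
\frac2L\int_0^L\cos\big((\beta_0-\beta_m)t\big)\,e^{-itZ}B^{(m)}e^{itZ}dt .
$$

This retains only the pairs of indices $\{n,n+m\}$ with $|\beta_n-\beta_{n+m}|=\beta_0-\beta_m$. For both kinds of $m$, (9) forces $n=0$. Hence $E_{m0}+E_{0m}\in\mathfrak g$. Its commutator with $Z$ is a nonzero multiple of $E_{m0}-E_{0m}$, so $m\in\mathcal I$.

*Step 3: generating all transitions.* Let $a_j$ be the annihilation operator of $H_j$. The operator $\Lambda=\frac12(a_j^{\dagger2}-a_j^2)$ generates dilations in $x_j$. For $m=2\mathbf e_j$, the $(m,0)$ entry of the real matrix $e^{s\Lambda}Ze^{-s\Lambda}\in\mathfrak g$ has derivative $(\beta_0-\beta_m)/\sqrt2\ne0$ at $s=0$. Step 2 therefore gives $2\mathbf e_j\in\mathcal I$.

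Both $\Lambda$ and $\frac i2(a_j^{\dagger2}+a_j^2)$ generate metaplectic groups. Conjugation of a finite Hermite matrix by these groups is differentiable in the operator norm of $X$. So the finite matrices in $\mathfrak g_{\mathbb C}$ are stable under commutation with $a_j^2$ and $a_j^{\dagger2}$. We have

$$
[a_j^{\dagger2},E_{m0}]=\sqrt{(m_j+1)(m_j+2)}\,E_{m+2\mathbf e_j,0},
$$

$$
[a_j^2,E_{m0}]=\sqrt{m_j(m_j-1)}\,E_{m-2\mathbf e_j,0}-\sqrt2\,E_{m,2\mathbf e_j}.
$$

By the first identity, $\mathcal I$ is stable under $m\mapsto m+2\mathbf e_j$. In particular, it contains every nonzero index whose entries are all even.

If $m\in\mathcal I$ has an odd entry, then $E_{m,2\mathbf e_j}=[E_{m0},E_{0,2\mathbf e_j}]\in\mathfrak g_{\mathbb C}$. The second identity then gives $m-2\mathbf e_j\in\mathcal I$ whenever $m_j\ge2$. So $\mathcal I$ contains the whole parity class of $m$.

In case (b), each parity class contains an index $m$ with $\langle h_m,Wh_0\rangle\ne0$. Step 2 with $B=W$ then shows that $\mathcal I$ contains every nonzero index.

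*Step 4: the transfer.* In both cases, the Hermite coefficients of $f$ and $\tilde f$ are supported in $\mathcal I\cup\{0\}$. Let $\Pi_l$ project onto the indices in this set with $|n|\le l$.

The corresponding operators $E_{m0}$ and $E_{0m}$ generate all traceless matrices on the range of $\Pi_l$. Hence every special unitary map of this range, extended by the identity, is fast. These maps act transitively on spheres, so for large $l$,

$$
f\to_0\frac{\|\Pi_lf\|_{L^2}}{\|\Pi_l\tilde f\|_{L^2}}\,\Pi_l\tilde f+(1-\Pi_l)f .
$$

The right side tends to $\tilde f$ in $X$. ∎

## V. Results

### The squeezing problem

**Theorem 1.** *Let $d\le3$, $g\ge0$, $T>0$ and $\varepsilon>0$. Let the traps $u^0,u^T\in(0,\infty)^d$ have ground states $\phi^0,\phi^T$, and let $u_*$ be the smallest of their entries. There is a control $u\in C^\infty([0,T];[u_*,\infty)^d)$, equal to $u^0$ near $0$ and to $u^T$ near $T$, such that the solution of (1) with $v=0$ and $\psi(0)=\phi^0$ satisfies*

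$$
\min_{\alpha\in\mathbb R}\|\psi(T)-e^{i\alpha}\phi^T\|_{\Sigma^1}<\varepsilon .
$$

*Proof.* Proposition 3 gives a finite composition of constant-trap flows that takes $\phi^0$ to a state $\tilde f\in X$ within $\varepsilon/2$ of $\phi^T$ in $\Sigma^1$, up to a phase. Each of these flows is trap-fast by Proposition 2, so $\phi^0\to_0\tilde f$ with $v\equiv0$. Holding the initial trap changes only the phase of $\phi^0$. Lemma 2 now applies. ∎

The $\Sigma^1$ norm controls both the infidelity and the terminal energy in excess of the ground-state energy. For the squeezing problem of Section II A, with the same single control and the same time $T=2.5$ as in [3], both quantities therefore have infimum zero. In particular, $\inf J_\gamma\to0$ as $\gamma\to0$.

Theorem 1 gives no bound on the size of the control. For weak interactions in one dimension, a much gentler control already removes the leading error in every mode.

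Let $b\in C^2([0,L])$ be positive, with $b(0)=b_0=(u^0)^{-1/4}$ and $b(L)=b_T=(u^T)^{-1/4}$. Assume that $b'=b''=0$ at both ends. Define a control parametrically by

$$
t(\tau)=\int_0^\tau b(\sigma)^2d\sigma,\qquad u=\frac1{b^4}\Big(1-\frac{b''}{b}+\frac{2b'^2}{b^2}\Big),\qquad T=t(L). \tag{10}
$$

This is the Ermakov shortcut of [5], and for $g=0$ it is exact for every such $b$. We use the freedom in $b$ to cancel the effect of the interaction. The convolution below follows the idea of input shaping [21].

**Theorem 2.** *Let $d=1$ and $v=0$, and start from the ground state of $u^0$. As $g\to0$, the control (10) gives*

$$
J^{\rm infidelity}=\frac{g^2}{8\pi}\sum_{k\ge1}\frac{\binom{2k}{k}}{16^k\,k^2}\,\Big|\int_0^Lb'(\tau)e^{2ik\tau}d\tau\Big|^2+O(g^3). \tag{11}
$$

*For $\ell>0$, let $\rho(\sigma)=\frac2\ell\sin^2(\pi\sigma/\ell)$ on $[0,\ell]$ and $\rho=0$ elsewhere. The choice*

$$
b'(\tau)=\frac{b_T-b_0}{\pi}\int_{\tau-\pi}^{\tau}\rho(\sigma)\,d\sigma,\qquad L=\pi+\ell, \tag{12}
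$$

*gives $J^{\rm infidelity}=O(g^4)$. For $u^0=1$ and $u^T=100$, some $\ell\in(1.4,2.7)$ gives $T=2.5$, and the control is then $C^1$ with $0<u<300$.*

*Proof.* With dots denoting derivatives in $t$, (10) reads $\ddot b+ub=b^{-3}$. The substitution $\psi=e^{i\dot bx^2/(2b)}\mathcal D_bw(\tau)$ gives

$$
i\partial_\tau w=Hw+gb(\tau)N(w).
$$

At both ends, the ground state of the trap corresponds to $w=\varphi_{gb}$, where $\varphi_\lambda$ is the ground state for $u=1$ and interaction strength $\lambda$. The implicit function theorem at the simple lowest eigenvalue of $H$ gives, in $X$,

$$
\varphi_\lambda=h_0-\lambda\sum_{n\ge1}\frac{\alpha_n}{n}h_n+O(\lambda^2),\qquad \alpha_n=\langle h_n,h_0^3\rangle .
$$

By the Hermite generating function, $\alpha_n=0$ for odd $n$ and $\alpha_{2k}^2=\binom{2k}{k}/(2\pi\,16^k)$.

Duhamel's formula gives $e^{i\tau/2}w=h_0+g\sum_{n\ge0} c_n(\tau)h_n+O(g^2)$ in $X$, where $ic_n'=nc_n+b\alpha_n$. For $n\ge1$ put $z_n=c_n+b\alpha_n/n$. Then $z_n(0)=0$ and $z_n'=-inz_n+b'\alpha_n/n$, so

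$$
z_n(L)=\frac{\alpha_n}{n}e^{-inL}\int_0^Lb'(\tau)e^{in\tau}d\tau .
$$

The component of $e^{iL/2}w(L)$ orthogonal to $\varphi_{gb_T}$ is $g\sum_{n\ge1}z_n(L)h_n+O(g^2)$. Its squared $L^2$ norm is the infidelity, which proves (11).

The function (12) is a convolution with the indicator function of $[0,\pi]$, whose Fourier transform vanishes at every nonzero even integer. So every $z_n(L)$ vanishes, and the infidelity is $O(g^4)$.

Now let $b_0=1$ and $b_T=10^{-1/2}$. The function $b$ is monotone and satisfies $b(\tau)+b(L-\tau)=b_0+b_T$. Hence

$$
0.433<\Big(\frac{b_0+b_T}2\Big)^2\le\frac{T}{\pi+\ell}\le\frac{b_0^2+b_T^2}2=0.55 .
$$

Thus $T<2.5$ at $\ell=1.4$ and $T>2.5$ at $\ell=2.7$, and continuity gives the required $\ell$. For this value,

$$
\frac{|b''|}{b}\le\frac{2(1-b_T)}{\pi\ell\, b_T}<0.99,\qquad \frac{2b'^2}{b^2}\le\frac{2(1-b_T)^2}{\pi^2b_T^2}<0.95 .
$$

Since $1\le b^{-4}\le100$, (10) gives $0<u<300$. The control is $C^1$ because $\rho$ is. ∎

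Every weight in (11) is positive, so the $g^2$ term disappears only when infinitely many conditions hold. A model with two even modes resolves only the condition $k=1$.

### The splitting problem

**Theorem 3.** *Let $d\le3$ and $g\ge0$. Let $W$ be a real Schwartz function with $\int W\neq0$, or let $d=1$ and $W=\delta$. Let $f,\tilde f\in X$ be normalized in $L^2$, and assume one of the following.*

*(a) $W$, $f$ and $\tilde f$ are even in each coordinate.*

*(b) $W$ is a Schwartz function and none of its parity components vanishes identically.*

*Then, for all $T>0$ and $\varepsilon>0$ and any admissible end values, there are $C^\infty$ controls with these end values, with $u_j\ge u_*$ and $v\ge0$, such that the solution of (1) with $\psi(0)=f$ satisfies*

$$
\min_{\alpha\in\mathbb R}\|\psi(T)-e^{i\alpha}\tilde f\|_X<\varepsilon .
$$

*Proof.* The flow $\Phi_t^{\rm in}$ preserves normalization, and in case (a) it preserves evenness. Proposition 4 gives $\Phi_t^{\rm in}f\to_0\tilde f$ for every $t$. Lemma 2 completes the proof. ∎

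Case (a) with $W=\delta$ connects the two ground states of Section II B in any time. With $d=2$ and a centered Gaussian barrier, it covers the Gaussian-to-toroid transformation that motivates [3]. Case (b) applies to $W=e^{-|x-y|^2}$ whenever every $y_j\neq0$, and it places no symmetry condition on the states.

Neither kind of control can be removed from Theorem 3, as the case $g=0$ shows. Without the barrier, Gaussians remain Gaussian by (3). With $u\equiv1$ and $W=\delta$, every $\xi\in C_c^\infty(0,\infty)$ satisfies

$$
|\langle\xi,\psi(T)\rangle-\langle\xi,\psi(0)\rangle|\le T\|H\xi\|_{L^2}
$$

for every $v$. Choose $\xi\ge0$ whose overlaps with the two positive ground states differ. The inequality then shows that splitting by the barrier alone requires a positive minimal time.

## VI. Conclusion

In the GPE, the residual excitation left by squeezing is not forced by the interaction or by the available time. Confining trap controls alone make it arbitrarily small in up to three dimensions, and one barrier extends this to all states allowed by parity. Any lower bound on the infidelity must therefore come from a restriction on the controls, such as the penalty in (2).

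Theorems 1 and 3 concern the mean-field equation, and their pulses may compress a real gas beyond the range in which that equation is accurate. They do not identify the minimizer of (2) for fixed $\gamma>0$. Theorem 2 uses moderate controls, but it is asymptotic in $g$ and gives no numerical error bound at $g=1$.

Two problems remain open. The first is whether the barrier alone can split the condensate with arbitrarily small error at the time $T=10$ used in [3]. The second is whether, for $g>0$, the trap alone can approximately reach every even state.
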